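\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[matrix,arrow,cmtip]{xy}

\title{Relative nerves and homotopy colimits of simplicial sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{propos}[subsection]{Proposition}
\newtheorem{corol}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
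\newcommand{\dfn}{\textbf}

\begin{document}

\begin{abstract}
We give a short proof of Rezk's descent theorem for homotopy colimits
of simplicial sheaves on an arbitrary Grothendieck site. It rests on
the fact that the relative nerve takes an equifibered fibration of
diagrams to a local fibration, which we check by solving one lifting
problem. Puppe's theorem for simplicial sets is not assumed, and is
obtained as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Puppe \cite{puppe} proved that a map of diagrams of spaces whose
naturality squares are homotopy cartesian can be recovered, by homotopy
pullback, from the induced map of homotopy colimits. Rezk \cite{rezk}
established the same property, now called \emph{descent}, for
simplicial sheaves. The obstacle in both settings is that a homotopy
colimit of fibrations is seldom a fibration. The usual remedy is to
show, one cell at a time, that it behaves like one.

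In this paper we instead map the homotopy colimit to something which
\emph{is} a fibration, at least locally, and which visibly has the
right fibers. This is the relative nerve. The mere existence of such a
map turns out to imply descent; we never need to know that it is a weak
equivalence.

\subsection{Statement of results}

Let $\E$ be a Grothendieck topos, and give the category $s\E$ of
simplicial objects in $\E$ the model structure of Joyal and Jardine.
Let $\I$ be a small category. A functor $X\colon\I\ra s\E$ is a
\dfn{homotopy colimit diagram} if the canonical map
$\hocolim X\ra\colim X$ is a weak equivalence. A map $f\colon X\ra Y$
of $\I$-diagrams determines two families of squares,
\begin{equation}\label{eq-squares}
\vcenter{\xymatrix{
{Xi} \ar[r] \ar[d]_{fi} & {Xj} \ar[d]^{fj} \\
{Yi} \ar[r] & {Yj}
}}
\qquad\text{and}\qquad
\vcenter{\xymatrix{
{Xi} \ar[r] \ar[d]_{fi} & {\colim X} \ar[d]^{\colim f} \\
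{Yi} \ar[r] & {\colim Y,}
}}
\end{equation}
indexed by the arrows $i\ra j$ and by the objects $i$ of $\I$
respectively. We call $f$ \dfn{equifibered} if all squares of the first
family are homotopy cartesian. The squares of the second family are the
\dfn{colimit squares} of $f$.

\begin{theorem}[{Rezk \cite[Theorem 1.4]{rezk}}]\label{thm-main}
Let $f\colon X\ra Y$ be a map of $\I$-diagrams in $s\E$, where $Y$ is a
homotopy colimit diagram.
\begin{enumerate}
\item If the colimit squares of $f$ are homotopy cartesian, then $X$ is
a homotopy colimit diagram.
\item If $X$ is a homotopy colimit diagram and $f$ is equifibered, then
the colimit squares of $f$ are homotopy cartesian.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec-hocolims}. Part (2) is the
substantial one, and its key step is the horn filling in
(\ref{thm-nerve}). The argument involves no induction on skeleta or
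cells and no gluing of fibrations. It quotes only textbook facts about
model categories and simplicial sheaves, which are stated in
Sections~\ref{sec-model} and~\ref{sec-sheaves}. Along the way we also
recover Rezk's result that inverse image functors preserve homotopy
cartesian squares (\ref{cor-inverse-image}).

\subsection{Earlier work}

The proof in \cite{rezk} develops a theory of sharp maps. These are
detected by a local criterion, and are patched along pushouts,
sequences, cubes, and finally the skeleta of a simplicial object. Some
later proofs are short because they take the case of simplicial sets as
known; see Wendt \cite{wendt} for topoi with enough points, and
\cite{rezk-toposes} for left exact localizations of presheaves. For
$\infty$-categorical treatments see \cite[\S6.1.3]{htt} and
\cite[\S7.7]{kerodon}. The most direct complete proof we know is that of
Moerdijk and Nuiten \cite[Example 6.2]{mn}, who deduce descent from an
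extension of Quillen's Theorem~B. They transfer a model structure to
bisimplicial presheaves, factor a map there by the small object
argument, and analyze the pullback along each attached horn. None of
these steps is needed here, though their theorem has applications
which ours does not.

The relative nerve is due to Lurie \cite[\S3.2.5]{htt}, and we use the
adjunction by which Heuts and Moerdijk \cite[\S4]{hm} describe it. They
show that it takes objectwise Kan fibrations to left fibrations, and
point out that the last horn cannot be filled in general. From a Quillen
equivalence they also derive the special case of (\ref{thm-nerve}) in
which $\E$ is the category of sets and $Y$ is terminal; see the
discussion following \cite[Corollary D]{hm}. Related criteria for the
diagonal of a bisimplicial map to be a fibration are in
\cite[\S IV.4]{gj}. What we add is the general form of
(\ref{thm-nerve}), its direct proof, and the observation that it yields
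(\ref{thm-main}) without any comparison theorem.

Two other ingredients are borrowed. The proof of (\ref{prop-local}) is
Jardine's argument for right properness \cite{jardine-boolean}; the
statement also appears in \cite{rezk} and \cite[\S2]{mn}. The proof of
(\ref{lemma-cocone}) is essentially Rezk's proof of part (1). We apply
that lemma to part (2) in the same way that descent is deduced from the
existence of object classifiers, cf.\ \cite[\S6.1.6]{htt}.

\subsection{Organization of the paper}

Sections~\ref{sec-model} and~\ref{sec-sheaves} collect the background on
model categories and on simplicial sheaves. In Section~\ref{sec-nerve}
we construct the relative nerve and fill its horns. In
Section~\ref{sec-hocolims} we deduce (\ref{thm-main}).

\section{Facts about model categories}\label{sec-model}

In this section we fix notation for squares and record a standard
lifting lemma.

\subsection{Homotopy cartesian squares}

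We regard a commutative square
$$\xymatrix{
{P} \ar[r] \ar[d]_u & {W} \ar[d]^g \\
{A} \ar[r] & {B}
}$$
as a morphism $u\ra g$ between its vertical arrows. In a right proper
model category, it is \dfn{homotopy cartesian} if the map from $P$ to
the homotopy pullback of $A\ra B\leftarrow W$ is a weak equivalence. We
use the following properties \cite[\S13.3]{hirschhorn}.
\begin{enumerate}
\item[(H1)] If $g$ or $A\ra B$ is a fibration, the square is homotopy
cartesian if and only if $P\ra A\times_BW$ is a weak equivalence.
\item[(H2)] If a map of squares is a weak equivalence at all four
corners, and one of the two squares is homotopy cartesian, then so is
the other.
\item[(H3)] Given squares $u\ra v\ra g$, if $v\ra g$ and the composite
$u\ra g$ are homotopy cartesian, then so is $u\ra v$.
\item[(H4)] If the square is homotopy cartesian and $A\ra B$ is a weak
equivalence, then so is $P\ra W$.
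\end{enumerate}

\subsection{Finite sequences}\label{subsec-sequences}

Let $\M$ be a model category, and let $[n]$ be the poset
$\{0<\dots<n\}$. The functors $[n]\ra\M$ form a model category with
objectwise weak equivalences and fibrations. A map $A\ra B$ in it is a
cofibration if and only if $A_0\ra B_0$ and the maps
$A_j\cup_{A_{j-1}}B_{j-1}\ra B_j$, for $1\leq j\leq n$, are cofibrations
in $\M$ \cite[Theorem 5.1.3]{hovey}.

\begin{lemma}\label{lemma-lifting}
In a model category, consider a commutative diagram
$$\xymatrix{
{A} \ar[r] \ar[d] & {X} \ar[r]^w \ar[d] & {Z} \ar[dl] \\
{B} \ar[r] & {Y}
}$$
in which $A\ra B$ is a cofibration, $X\ra Y$ and $Z\ra Y$ are
fibrations, and $w$ is a weak equivalence. If there is a map $B\ra Z$
under $A$ and over $Y$, then there is a map $B\ra X$ under $A$ and over
$Y$.
\end{lemma}
\begin{proof}
The factorizations of the map $A\ra Y$ form a model category, in which
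$B$ is cofibrant and $w$ is a weak equivalence between fibrant objects.
Hence $w$ induces a bijection from homotopy classes of maps $B\ra X$ to
homotopy classes of maps $B\ra Z$ in that category
\cite[Proposition 1.2.5]{hovey}. The second set is nonempty, so the first
is too.
\end{proof}

\section{Facts about simplicial sheaves}\label{sec-sheaves}

In this section we recall the model structure on $s\E$, its local
fibrations, and its homotopy colimits. Objects of $\E$ are viewed as
discrete simplicial objects, and simplicial sets as constant sheaves. We
use freely that pullback in a topos preserves colimits.

\subsection{The model structure}

Fix a boolean localization of $\E$, that is, a geometric morphism
$p\colon\Sh\BB\ra\E$ with $p^*$ faithful, where $\BB$ is a complete
boolean algebra. Every epimorphism in $\Sh\BB$ splits. For $b\in\BB$
and $X\in s\E$, define a simplicial set
$$\Phi_bX=(\mathsf{a}\Ex^\infty p^*X)(b),$$
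where Kan's functor $\Ex^\infty$ is applied to the sections over each
element of $\BB$, and $\mathsf{a}$ is sheafification. A map $f$ is a
\dfn{weak equivalence} if every $\Phi_bf$ is one, and a
\dfn{cofibration} if it is a monomorphism. These classes make $s\E$ a
proper, cofibrantly generated, simplicial model category, in which the
tensor with a simplicial set is the product
\cite{jardine-boolean}, \cite{jardine-book}. In particular,
factorizations can be chosen functorially, every object is cofibrant,
and for $U\in\E$ the \dfn{horn inclusions}
$$U\times\Lambda^k[n]\ra U\times\Delta[n]
\qquad(n\geq1,\ 0\leq k\leq n)$$
are trivial cofibrations.

\subsection{Local fibrations}\label{subsec-local}

For $W\in s\E$ and a finite simplicial set $K$, the functor
$U\mapsto\Hom(U\times K,W)$ is represented by an object $W(K)$ of $\E$,
which is a finite limit of the objects $W_m$. A map $g\colon W\ra B$ is
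a \dfn{local fibration} if all the maps
$$W_n\ra W(\Lambda^k[n])\times_{B(\Lambda^k[n])}B_n
\qquad(n\geq1,\ 0\leq k\leq n)$$
are epimorphisms. This holds whenever $g$ has the right lifting property
with respect to all horn inclusions, since taking $U$ to be the target
of the displayed map then produces a section. Inverse image functors
preserve finite limits and epimorphisms, so they preserve local
fibrations.

\begin{propos}\label{prop-local}
If $g\colon W\ra B$ is a local fibration, then the pullback square of
$g$ along any map $A\ra B$ is homotopy cartesian.
\end{propos}
\begin{proof}
Since epimorphisms in $\Sh\BB$ split, a local fibration in $s\Sh\BB$ is
a Kan fibration on the sections over each $b$. This applies to $p^*g$.
The functor $\Ex^\infty$ preserves Kan fibrations \cite[\S III.4]{gj},
and $\mathsf{a}$ takes sectionwise Kan fibrations to local fibrations.
Hence each $\Phi_bg$ is a Kan fibration. Note also that $\Phi_b$
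preserves finite limits, as each of its constituents does.

Factor $A\ra B$ as a weak equivalence $A\ra A'$ followed by a
fibration. Then $\Phi_b$ takes $A\times_BW\ra A'\times_BW$ to a pullback
of the weak equivalence $\Phi_bA\ra\Phi_bA'$ along a base change of
$\Phi_bg$. This is a weak equivalence, because simplicial sets are right
proper. So $A\times_BW\ra A'\times_BW$ is a weak equivalence, and the
claim follows from (H1) and (H2).
\end{proof}

This is the only point at which the argument uses the boolean
localization.

\begin{corol}[{\cite[Theorem 1.5]{rezk}}]\label{cor-inverse-image}
The inverse image functor of a geometric morphism of Grothendieck topoi
preserves homotopy cartesian squares of simplicial objects.
\end{corol}
\begin{proof}
By (H1) and (H2), a homotopy cartesian square maps by weak equivalences
to a pullback square of a fibration, and a fibration is a local
fibration. Inverse image functors preserve pullbacks, local fibrations,
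and weak equivalences \cite[Chapter 5]{jardine-book}. Now apply
(\ref{prop-local}) and (H2).
\end{proof}

\subsection{The Bousfield--Kan construction}

The \dfn{homotopy colimit} \cite{bk} of $X\colon\I\ra s\E$ is the
diagonal of its simplicial replacement, so that
\begin{equation}\label{eq-hocolim}
(\hocolim X)_n=\coprod_{i_0\ra\cdots\ra i_n}(Xi_0)_n.
\end{equation}
It lies over the nerve $N\I$. Define an $\I$-diagram $\widetilde X$ by
$$\widetilde Xi=\hocolim X\times_{N\I}N(\I/i),\qquad\text{so that}\qquad
(\widetilde Xi)_n=\coprod_{i_0\ra\cdots\ra i_n\ra i}(Xi_0)_n.$$
The projections $\widetilde Xi\ra\hocolim X$ form a cocone, and the maps
$Xi_0\ra Xi$ define a map of diagrams $\epsilon\colon\widetilde X\ra X$.
The following facts hold for diagrams of cofibrant objects in any
simplicial model category \cite[\S4.5 and Chapter 5]{riehl}.
\begin{enumerate}
\item[(B1)] The functor $\hocolim$ takes objectwise weak equivalences to
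weak equivalences.
\item[(B2)] The map $\epsilon$ is an objectwise weak equivalence.
\end{enumerate}
The summands indexed by strings of identities of $i$ give maps
$s_i\colon Xi\ra\widetilde Xi$ and $\kappa_i\colon Xi\ra\hocolim X$,
natural in $X$, and $\kappa_i$ is $s_i$ followed by the projection.
Since $\epsilon s_i=1$, the map $s_i$ is a weak equivalence.

\section{The relative nerve}\label{sec-nerve}

In this section we construct a local fibration from an equifibered map.
Define
$$L\colon s\E/N\I\ra(s\E)^\I,\qquad (LA)i=A\times_{N\I}N(\I/i).$$
This is a colimit-preserving functor between Grothendieck topoi, so it
has a right adjoint $R$. We call $RX$ the \dfn{relative nerve} of the
diagram $X$.

\begin{theorem}\label{thm-nerve}
Let $f\colon X\ra Y$ be an equifibered map of $\I$-diagrams such that
each $fi$ is a fibration. Then $Rf\colon RX\ra RY$ is a local fibration.
\end{theorem}

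Before the proof we unwind the adjunction. For $0\leq j\leq n$, identify
$\Delta[j]$ with the face of $\Delta[n]$ spanned by $0,\dots,j$. Given a
subcomplex $K\subseteq\Delta[n]$, put $K_{\leq j}=K\cap\Delta[j]$. These
subcomplexes form an $[n]$-diagram $K_{\leq\bullet}$, which we write as
$\Delta[\bullet]$ when $K=\Delta[n]$.

\begin{lemma}\label{lemma-adjoint}
The following hold, naturally in the $\I$-diagram $X$.
\begin{enumerate}
\item The fiber of $RX\ra N\I$ over a vertex $i$ is $Xi$.
\item There is a map $\gamma\colon\hocolim X\ra RX$ such that, for each
$i$, the composite $\gamma\kappa_i$ is the inclusion of that fiber.
\item Let $U\in\E$ and $K\subseteq\Delta[n]$, and place $U\times K$ over
$N\I$ by means of a functor $\sigma\colon[n]\ra\I$. Then maps
$U\times K\ra RX$ over $N\I$ correspond bijectively, and naturally in
$K$, to maps of $[n]$-diagrams $U\times K_{\leq\bullet}\ra X\sigma$.
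\end{enumerate}
\end{lemma}
\begin{proof}
If $A\in s\E$ is placed over the vertex $i$, then $LA=A\times\I(i,-)$.
By the Yoneda lemma, maps $A\ra RX$ over $N\I$ therefore correspond to
maps $A\ra Xi$. This proves (1).

We have $L(\hocolim X)=\widetilde X$; let $\gamma$ be the adjoint of
$\epsilon$. Under the correspondence just described, $\gamma\kappa_i$
goes to $\epsilon s_i$, which is the identity of $Xi$. This proves (2).

For (3), an $m$-simplex $\theta\colon[m]\ra[n]$ of $K$ lies in
$K_{\leq j}$ exactly when $\theta(m)\leq j$. So in simplicial degree $m$
the diagrams $U\times K_{\leq\bullet}$ and $L(U\times K)$ are
$$\coprod_{\theta\in K_m}U\times[n]\bigl(\theta(m),-\bigr)
\qquad\text{and}\qquad
\coprod_{\theta\in K_m}U\times\I\bigl(\sigma\theta(m),-\bigr).$$
Applying $\sigma$ to arrows commutes with the simplicial operators, and
so defines a map $U\times K_{\leq\bullet}\ra L(U\times K)\circ\sigma$.
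Left Kan extension along $\sigma$ is computed degreewise and takes
$U\times[n](j,-)$ to $U\times\I(\sigma j,-)$. Hence this map exhibits
$L(U\times K)$ as the left Kan extension of $U\times K_{\leq\bullet}$,
and (3) follows by adjunction.
\end{proof}

For example, if $\E$ is the category of sets, an $n$-simplex of $RX$
over $i_0\ra\cdots\ra i_n$ is a sequence of simplices $x_j\in(Xi_j)_j$
in which the last face of $x_j$ is the image of $x_{j-1}$.

\begin{proof}[Proof of (\ref{thm-nerve})]
By (\ref{subsec-local}), it is enough to solve every lifting problem for
$Rf$ against a horn inclusion $U\times\Lambda\ra U\times\Delta[n]$,
where $\Lambda=\Lambda^k[n]$. The composite
$U\times\Delta[n]\ra RY\ra N\I$ amounts to a map from $U$ to the
constant sheaf on the set of functors $[n]\ra\I$. This splits $U$ as a
coproduct indexed by those functors, and we may treat each summand
separately. So assume that $U\times\Delta[n]$ lies over a single functor
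$\sigma$. By (\ref{lemma-adjoint}, 3), the problem is to find a lift in
the square of the following diagram in $(s\E)^{[n]}$:
$$\xymatrix{
{U\times\Lambda_{\leq\bullet}} \ar[r]^-a \ar[d]
& {X\sigma} \ar[r]^w \ar[d]_{f\sigma} & {Z} \ar[dl]^q \\
{U\times\Delta[\bullet]} \ar[r]_-y & {Y\sigma.}
}$$
Here we have put
$$Zj=Y(\sigma j)\times_{Y(\sigma n)}X(\sigma n),$$
with $w$ the canonical map and $q$ the projection.

We check the hypotheses of (\ref{lemma-lifting}) in the model structure
of (\ref{subsec-sequences}). The left-hand map is a cofibration, because
the map to be tested at $j$ is the product of $U$ with the inclusion
$\Lambda_{\leq j}\cup\Delta[j-1]\subseteq\Delta[j]$, where
$\Delta[-1]=\varnothing$. The maps $f\sigma$ and $q$ are objectwise
fibrations. Since $f$ is equifibered, $w$ is an objectwise weak
equivalence by (H1).

It therefore suffices to find a lift to $Z$. As
$U\times\Lambda\ra U\times\Delta[n]$ is a trivial cofibration and
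$f(\sigma n)$ is a fibration, there is a map
$x\colon U\times\Delta[n]\ra X(\sigma n)$ which extends $a_n$ and lifts
$y_n$. The maps
$$\bigl(y_j,\ x|_{U\times\Delta[j]}\bigr)\colon U\times\Delta[j]\ra Zj$$
are natural in $j$ and lie over $y$. On $U\times\Lambda_{\leq j}$ the
map $x$ agrees with $a_n$, so by naturality of $a$ they restrict to
$wa_j$. They form the required lift.
\end{proof}

\section{Homotopy colimits}\label{sec-hocolims}

In this section we prove (\ref{thm-main}). Part (2) will follow from a
version in which colimits are replaced by homotopy colimits.

\begin{theorem}\label{thm-descent}
If $f\colon X\ra Y$ is an equifibered map of $\I$-diagrams in $s\E$,
then each square $\kappa_i\colon fi\ra\hocolim f$ is homotopy cartesian.
\end{theorem}

The next lemma reduces this to finding some cocone of homotopy cartesian
squares, with any vertex whatever.

\begin{lemma}\label{lemma-cocone}
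Let $f\colon X\ra Y$ be a map of $\I$-diagrams and $g\colon W\ra B$ a
map in $s\E$. Suppose given homotopy cartesian squares $fi\ra g$ which
form a cocone on $i\mapsto fi$. Then the induced square
$\hocolim f\ra g$ is homotopy cartesian, and so is each square
$\kappa_i\colon fi\ra\hocolim f$.
\end{lemma}
\begin{proof}
Factoring $g$ and using (H2), we may assume that $g$ is a fibration. Put
$X'i=Yi\times_BW$. By (H1) the map $X\ra X'$ is an objectwise weak
equivalence. Since pullback preserves the coproducts in
(\ref{eq-hocolim}), we have $\hocolim X'\cong(\hocolim Y)\times_BW$. Thus
$$\hocolim X\ra(\hocolim Y)\times_BW$$
is a weak equivalence by (B1), which proves the first claim. The given
square $fi\ra g$ is the composite $fi\ra\hocolim f\ra g$, so the second
claim follows from (H3).
\end{proof}

\begin{proof}[Proof of (\ref{thm-descent})]
Factor $f$ as an objectwise weak equivalence followed by an objectwise
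fibration. By (H2) and (B1) we may replace $f$ by the second factor.
Then $Rf$ is a local fibration by (\ref{thm-nerve}). Consider the
squares
$$\xymatrix{
{Xi} \ar[r]^{s_i}_\sim \ar[d]_{fi}
& {\widetilde Xi} \ar[r] \ar[d]_{\widetilde fi}
& {\hocolim X} \ar[r]^-\gamma \ar[d]
& {RX} \ar[d]^{Rf} \\
{Yi} \ar[r]^{s_i}_\sim
& {\widetilde Yi} \ar[r]
& {\hocolim Y} \ar[r]^-\gamma
& {RY.}
}$$
By (\ref{lemma-adjoint}, 1 and 2), the two rows are the inclusions of
the fibers over $i\in N\I$. So the outer rectangle is a pullback, and it
is homotopy cartesian by (\ref{prop-local}). Since the maps $s_i$ are
weak equivalences, the squares $\widetilde fi\ra Rf$ are homotopy
cartesian as well.

These squares form a cocone, because the squares
$\widetilde fi\ra\hocolim f$ do. Applying (\ref{lemma-cocone}) to
$\widetilde f$, we find that each square
$\kappa_i\colon\widetilde fi\ra\hocolim\widetilde f$ is homotopy
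cartesian. Finally, $\epsilon$ maps this square to
$\kappa_i\colon fi\ra\hocolim f$, and is a weak equivalence at all four
corners by (B2) and (B1). The result follows from (H2).
\end{proof}

\begin{proof}[Proof of (\ref{thm-main})]
For (1), apply (\ref{lemma-cocone}) to the cocone of colimit squares. It
shows that the square $\hocolim f\ra\colim f$ is homotopy cartesian. Its
bottom map $\hocolim Y\ra\colim Y$ is a weak equivalence, so by (H4) its
top map $\hocolim X\ra\colim X$ is one too.

For (2), the colimit square at $i$ is the composite
$$fi\xra{\kappa_i}\hocolim f\ra\colim f.$$
The first square is homotopy cartesian by (\ref{thm-descent}), and both
horizontal maps of the second are weak equivalences by hypothesis. Hence
the composite is homotopy cartesian by (H2).
\end{proof}

\begin{remark}
When $\E$ is the category of sets, local fibrations are Kan fibrations
and (\ref{prop-local}) is just (H1). Sections~\ref{sec-nerve}
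and~\ref{sec-hocolims} then give a proof of Puppe's theorem for
simplicial sets which involves no sheaf theory.
\end{remark}

\end{document}
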